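\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A Parisi formula at positive temperature]
{A Parisi formula for the random assignment problem at positive temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Parisi's formula $1+1/4+\dots+1/n^2$ gives the mean ground state energy
of the random assignment problem for finite $n$. We extend it to positive
temperature. For a matrix with independent, identically distributed rows
and uniformly random phases, we express the mean logarithm of the absolute
determinant exactly as an integral over the simplex. We then compare
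permanent and determinant for matrices with independent, identically
distributed entries. It follows that the same integral gives the mean
log-partition function of the assignment problem at every inverse
temperature $\beta$, with an error $O((1+\beta)\sqrt n\log n)$. At zero
temperature it reduces to Parisi's formula. We deduce that the free energy
converges to the M\'ezard--Parisi value at rate $O(n^{-1/2}\log^2n)$ at
every temperature.
\end{abstract}
\maketitle

\section{Introduction}

Let $(c_{ij})$ be an $n$ by $n$ matrix of independent exponential variables
of mean 1, where $n\ge2$. The cost of a permutation $\sigma$ is
$\sum_i c_{i\sigma(i)}$. Parisi \cite{P98} conjectured that the smallest
cost has mean $1+1/4+\dots+1/n^2$. This was proved by Linusson and
W\"astlund \cite{LW04} and by Nair, Prabhakar and Sharma \cite{NPS05}.

The conjecture arose from the replica theory of M\'ezard and Parisi
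\cite{MP85}, which concerns the \emph{partition function}
\[
Z_n(\beta)=\sum_\sigma\exp\Bigl(-\beta n\sum_i c_{i\sigma(i)}\Bigr)
=\per\bigl(e^{-\beta nc_{ij}}\bigr)
\]
at every inverse temperature $\beta>0$. Parisi's formula describes the
case $\beta=\infty$. Our aim is a formula for finite $n$ and finite $\beta$.

Throughout, $Q$ is a uniformly distributed point of the simplex
$\Delta=\{q\in\R^n:q_j\ge0,\ \sum_jq_j=1\}$, and letters $\theta$ denote
independent uniform angles. With $c_1,\dots,c_n$ independent exponential
variables of mean 1, put
\begin{equation}\label{Phi}
\Phi_n(\beta)=n\,\E_Q\inf_{x\in\R^n}\Bigl\{\E_{c,\theta}\log
\Bigl|\sum_{j=1}^n e^{\ii\theta_j+(x_j-\beta nc_j)/2}\Bigr|^2
-Q\cdot x\Bigr\}.
\end{equation}
The expression in braces is convex in $x$, and it involves only one row
of the cost matrix.

\begin{Thm}\label{T:main}
There is an absolute constant $C$ such that for all $n\ge2$ and $\beta>0$,
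\begin{equation}\label{main}
0\le\E\log Z_n(\beta)-\Phi_n(\beta)
\le C\min\bigl\{n,\ (1+\beta)\sqrt n\log n\bigr\}.
\end{equation}
Moreover,
\begin{equation}\label{zero}
\lim_{\beta\to\infty}\frac{-\Phi_n(\beta)}{\beta n}
=1+\frac14+\dots+\frac1{n^2}.
\end{equation}
\end{Thm}

Dividing \eqref{main} by $\beta n$ converts it to units of cost. The error
is then $O(n^{-1/2}\log n)$ uniformly for $\beta\ge1$. It is also
$O(1/\beta)$, so that Theorem \ref{T:main} contains Parisi's formula.

The theorem rests on three results that hold for general distributions.
Call a random vector $a\in\C^n$ \emph{circular} if it has the same law as
$(e^{\ii\theta_1}a_1,\dots,e^{\ii\theta_n}a_n)$ and every $\log|a_j|$ is
integrable. The moduli $|a_j|$ may be dependent. Define
\[
\varphi(x)=\E\log\Bigl|\sum_ja_je^{x_j/2}\Bigr|^2,\qquad
\vartheta(q)=\inf_{x\in\R^n}\{\varphi(x)-q\cdot x\}\quad(q\in\Delta).
\]

\begin{Thm}[Simplex formula]\label{T:det}
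If the rows of the $n$ by $n$ matrix $A$ are independent copies of a
circular vector, then
\begin{equation}\label{simplex}
\E\log|\det A|^2=n\,\E\,\vartheta(Q).
\end{equation}
\end{Thm}

\begin{Thm}\label{T:null}
For almost every $q\in\Delta$ the infimum defining $\vartheta(q)$ is
attained at a point $x(q)$, which is unique modulo $(1,\dots,1)$. If
$v\ne0$ is annihilated by the first $n-1$ rows of $A$, then
$(\log|v_j|^2)_j$ has the law of $x(Q)$, modulo $(1,\dots,1)$.
\end{Thm}

Thus $\Phi_n(\beta)$ is exactly the mean of $\log|\det A|^2$ for
$A_{ij}=e^{\ii\theta_{ij}-\beta nc_{ij}/2}$. It remains to pass from the
determinant to the permanent.

Let $\mu$ be a law on $(0,\infty)$ with distribution function $F$. Let
$W=(w_{ij})$ have independent entries of law $\mu$, and put
$A_{ij}=e^{\ii\theta_{ij}}\sqrt{w_{ij}}$. Write $\delta(\mu)$ for the mean
logarithm of the squared distance from a row of $A$ to the span of the
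other rows. By Theorem \ref{T:null},
\begin{equation}\label{delta}
\delta(\mu)=\E\Bigl[\varphi(x(Q))-\log\sum_je^{x_j(Q)}\Bigr].
\end{equation}
Let $\nu$ be the law with distribution function $\sqrt F$. The larger of
two independent samples from $\nu$ has law $\mu$.

\begin{Thm}[Comparison Theorem]\label{T:per}
Suppose that the logarithm is integrable under $\nu$, and let
\[
D=1+\E\log(w_{11}+\dots+w_{1n})-\min\{\delta(\mu),\delta(\nu)\}.
\]
Then, with an absolute constant $C$,
\[
0\le\E\log\per W-\E\log|\det A|^2\le C\min\{n,\ D\sqrt n\}.
\]
\end{Thm}

The law $\mu$ may depend on $n$. The number $D$ is the scale of the
contribution of a single row. For the assignment problem we show that
$D=O((1+\beta)\log n)$, and \eqref{main} follows.

Shkrob \cite[Theorem 1.1]{S26} recently proved that for every $\beta>0$,
$n^{-1}\E\log Z_n(\beta)$ converges to the replica symmetric value
\[
f(\beta)=-2\,\E\log X-\int_0^\infty\E\log(1+e^{-\beta s}XX')\,ds.
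\]
Here $X$ and $X'$ are independent, and their law is the unique solution of
$X\overset d=(\sum_ie^{-\beta\xi_i}X_i)^{-1}$, where $(\xi_i)$ is a Poisson
process of rate 1 on $(0,\infty)$. The formula \eqref{Phi} yields a rate of
convergence.

\begin{Thm}\label{T:rate}
For every $\beta>0$ there is a constant $C_\beta$ such that
\[
|\E\log Z_n(\beta)-nf(\beta)|\le C_\beta\sqrt n\log^2n.
\]
\end{Thm}

For the permanent, \eqref{Phi} is not an identity at finite $\beta$, and we
do not know the true order of the error in \eqref{main}.

\subsection{Outline of the proof}

In Section \ref{S:null} we show that for suitably smooth rows, the density
of $(\log|v_j/v_n|^2)_{j<n}$ is a constant times the Hessian determinant
of $\varphi$. The gradient of $\varphi$ therefore maps the null vector to a
uniform point of $\Delta$. In Section \ref{S:formula} we conclude that the
two sides of \eqref{simplex} change at the same rate when the law of the
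rows is varied. They agree for Gaussian rows.

The permanent of $W$ is the average of $|\det A|^2$ over the phases. We
move this average outside the logarithm one row at a time. The main
inequality, Lemma \ref{L:key}, bounds the loss in one step by a second
difference with respect to the number of rows. It comes from the theory of
stable polynomials. In Section \ref{S:comparison} we set aside about
$\sqrt n$ rows and let these second differences telescope. The limits
$\beta\to\infty$ and $n\to\infty$ are taken in Section \ref{S:asymptotics}.

\subsection{Background}

Aldous \cite{A01} proved the limit $\pi^2/6$ and raised the problem of
positive temperature. Talagrand \cite{T03} treated rectangular matrices at
high temperature, and the limit at all temperatures is due to Shkrob
\cite{S26}. At zero temperature much more is known. W\"astlund \cite{W26}
gives a recursion for the moment generating function, and Mordant
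\cite{M26} proves a central limit theorem.

The result closest to Theorem \ref{T:det} is an identity of Xu
\cite[Theorem 2]{X26}. It expresses the mean optimal cost for independent,
identically distributed rows as an average of transport costs with masses
uniform on the simplex. It is the zero temperature form of \eqref{simplex}.

The simplex formula also has relatives in geometry. Integrals of Legendre
transforms over a polytope compute heights of toric varieties \cite{BPS14},
and \eqref{simplex} can be read as a probabilistic instance of that
principle. For entries of modulus 1, its left side is twice the Mahler
measure of the determinant, and $\varphi$ is a rescaled Ronkin function;
see \cite{DL07,GS23} for the case $n=3$. The description of random complex
zeros by Monge--Amp\`ere measures, used in Section \ref{S:null}, is
standard \cite{EK95,SZ10}. We give direct proofs of what we need.

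The estimation of permanents by random determinants goes back to Godsil and
Gutman \cite{GG81}, and the use of complex phases to \cite{KKLLL93}.
Barvinok \cite{B99} proved exponential error bounds for Gaussian versions
of the estimator. Subexponential bounds are known when the entries are
comparable, or when the large entries form a dense, well connected graph
\cite{FRZ04,CV09,RZ16}. These conditions fail in the assignment problem,
where a bounded number of entries carries most of the weight of a typical
row.

\section{Preliminaries}

\subsection{Sums with random phases}

For a nonzero $b\in\C^n$ let $M(b)=\E\log|\sum_jb_je^{\ii\theta_j}|^2$.
Jensen's formula in the variable $\theta_j$ gives, for each $j$,
\begin{equation}\label{jensen}
M(b)=\E\log\max\Bigl\{|b_j|^2,\
\Bigl|\sum_{l\ne j}b_le^{\ii\theta_l}\Bigr|^2\Bigr\}.
\end{equation}
Hence $M$ is nondecreasing in each $|b_j|$, and
\begin{gather}
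2\log\|b\|_\infty\le M(b)\le2\log\|b\|_1,\label{Mbounds}\\
M(b')\le M(b)+2\log\bigl(1+\|b'-b\|_1/\|b\|_\infty\bigr).\label{Mperturb}
\end{gather}
For \eqref{Mperturb}, use \eqref{jensen} with $|b_j|=\|b\|_\infty$. Passing
to $b'$ increases the larger of the two moduli by at most $\|b'-b\|_1$.

The next lemma refines the logarithmic Khinchin inequality of Ullrich
\cite{U88}.

\begin{Lemma}\label{L:loss}
There is an absolute constant $C_0$ with the following property. Let $B$ be
positive semidefinite with trace $1$, let $z_j=e^{\ii\theta_j}$, and put
$X=\sum_{j,l}B_{jl}z_j\bar z_l$ and $V=\sum_{j\ne l}|B_{jl}|^2$. Then
\[
0\le-\E\log X\le C_0V\le C_0.
\]
\end{Lemma}

\begin{proof}
We first show that $\Pr(|b\cdot z|\le t)=O(t)$ uniformly over unit vectors
$b$. If some $|b_j|^2\ge1/8$, it is enough to condition on the other
phases. Otherwise we use that the Bessel function satisfies
$|J_0(r)|\le(1+cr^2)^{-1/4}$ for some $c>0$. At a frequency of length $r$,
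the characteristic function of $b\cdot z$ has modulus
\[
\prod_j|J_0(|b_j|r)|\le\prod_j(1+c|b_j|^2r^2)^{-1/4}\le(1+cr^2/8)^{-2},
\]
by concavity of the logarithm. This is integrable over the plane, so
$b\cdot z$ has a uniformly bounded density.

By the spectral theorem, $X$ is a convex combination of variables
$|b\cdot z|^2$ with $\|b\|_2=1$. The function $y\mapsto\log_+^2(1/y)$ is
convex, so $\E\log_+^2(1/X)=O(1)$.

We have $\E X=1$ and $\E(X-1)^2=V$. Multiply the $z_j$ by independent
random signs, and apply Bonami's lemma \cite[Chapter 9]{O14} to the
resulting quadratic form in the signs. The squares of its coefficients sum
to at most $2V$, so $\E(X-1)^4\le81(2V)^2$. Now take expectations in
\[
0\le X-1-\log X\le(X-1)^2\bigl(1+\log_+(1/X)\bigr)
\]
and use the Cauchy--Schwarz inequality. Finally, $V\le(\tr B)^2=1$.
\end{proof}

\subsection{Circular rows}\label{SS:circular}

For a circular vector $a$ we have $\varphi(x)=\E M((a_je^{x_j/2})_j)$. Hence
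$\varphi$ is nondecreasing in each coordinate, and $\varphi(x)-\max_jx_j$ is
bounded. Adding $t$ to all coordinates of $x$ adds $t$ to $\varphi$. In
particular $\vartheta$ is finite and concave on $\Delta$.

Let the rows of a square matrix $A$ be independent and circular, with laws
$\lambda_1,\dots,\lambda_n$, and put
$L(\lambda_1,\dots,\lambda_n)=\E\log|\det A|^2$. Jensen's formula, applied
to the diagonal phases in turn, shows that $L\ge\sum_i\E\log|A_{ii}|^2$.
Together with Hadamard's inequality, this shows that $\log|\det A|$ is
integrable. The same holds for all minors. The function $L$ is symmetric,
and it is affine in each $\lambda_i$.

If $v$ is the vector of cofactors of the last row, then
\begin{equation}\label{replace}
L(\lambda_1,\dots,\lambda_n)
=\E\,\varphi_{\lambda_n}\bigl((\log|v_j|^2)_j\bigr).
\end{equation}
Thus $L$ is nondecreasing in each of the functions $\varphi_{\lambda_i}$,
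and 1-Lipschitz in each for the supremum norm.

Call a circular law \emph{smooth} if it is a mixture of centered complex
Gaussian laws whose covariance matrices have uniformly bounded condition
numbers. Let $g_0\in\C$ and $g\in\C^n$ be independent standard complex
Gaussians. Then $\E\log|g_0|^2=-\gamma$, where $\gamma$ is Euler's constant.

\begin{Lemma}\label{L:smooth}
If $a$ is circular, then $a^\eps=e^{\gamma/2}(g_0a+\eps\|a\|_2\,g)$ is
smooth, and its function $\varphi^\eps$ tends uniformly to $\varphi$ as
$\eps\to0$.
\end{Lemma}

\begin{proof}
Given $a$, the vector $a^\eps$ is Gaussian with condition number
$1+\eps^{-2}$. With $v_j=e^{x_j/2}$ we have
\[
\varphi^\eps(x)=\E\log\bigl(|a\cdot v|^2+\eps^2\|a\|_2^2\|v\|_2^2\bigr)
\ge\varphi(x).
\]
On the other hand, \eqref{Mperturb} gives
\[
\varphi^\eps(x)-\varphi(x)\le
2\,\E\log\Bigl(1+\frac{\eps\|a\|_2\|g\|_1}{|g_0|\min_j|a_j|}\Bigr),
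\]
which tends to zero by dominated convergence.
\end{proof}

\section{The distribution of the null vector}\label{S:null}

\begin{Lemma}\label{L:uniform}
For a smooth law, $\varphi$ is convex and infinitely differentiable. If
$v\ne0$ is annihilated by $n-1$ independent rows with this law, then
$\nabla\varphi((\log|v_j|^2)_j)$ is uniform on $\Delta$.
\end{Lemma}

\begin{proof}
Put $N=n-1$ and normalize $v=(z,1)$ with $z\in\C^N$. Condition on the
covariances, so that the rows $a_1,\dots,a_N$ are Gaussian, and let
$\sigma_i(z)=\E|a_i\cdot(z,1)|^2$. Let $A'$ consist of the first $N$
columns. The last column is $-A'z$, and as a function of $z$ it has real
Jacobian $|\det A'|^2$. Hence $z$ has density
\[
\prod_{i=1}^N\frac1{\pi\sigma_i(z)}\cdot
\E\bigl[\,|\det A'|^2\bigm|a_i\cdot(z,1)=0\text{ for all }i\,\bigr].
\]
Under this conditioning the rows remain independent and centered. By
Gaussian regression, row $i$ of $A'$ has covariance $\sigma_iJ_i$, where
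\[
J_i(j,l)=\frac{\partial^2\log\sigma_i}{\partial z_j\,\partial\bar z_l}.
\]
The matrix $J_i$ is positive definite. The density is therefore
\[
\pi^{-N}\sum_{s,t\in S_N}\operatorname{sgn}(st)\prod_{i=1}^NJ_i(s(i),t(i)).
\]
The $J_i$ are independent and identically distributed. When the
conditioning on the covariances is removed, the density becomes
$\pi^{-N}N!\det\E J_1$.

Put $x_j=\log|z_j|^2$ for $j\le N$ and $x_n=0$. Then
$\E\log\sigma_1(z)=\varphi(x)+\gamma$. The bound on the condition numbers
allows us to differentiate under the expectation, and we get
$\E J_1(j,l)=\partial_j\partial_l\varphi(x)/(z_j\bar z_l)$. So the Hessian
$(\partial_j\partial_l\varphi)_{j,l\le N}$ is positive definite, and
$\varphi$ is convex. Integrating out the arguments of the $z_j$, we find
that $(x_1,\dots,x_N)$ has density
\[
N!\,\det(\partial_j\partial_l\varphi)_{j,l\le N}.
\]

The map $(x_1,\dots,x_N)\mapsto(\partial_1\varphi,\dots,\partial_N\varphi)$
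is injective by strict convexity. It therefore carries this law to the
constant density $N!$ on its image. Since $\nabla\varphi\in\Delta$, the
image lies in a simplex of volume $1/N!$. The total mass is 1, so the image
fills this simplex up to a null set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:null}]
By Lemmas \ref{L:smooth} and \ref{L:uniform}, $\varphi$ is convex for every
circular law. Its Legendre transform is $-\vartheta$ on $\Delta$ and
$+\infty$ elsewhere. The minimizers of $\varphi(x)-q\cdot x$ are thus the
subgradients of $-\vartheta$ at $q$. They exist when $q$ is in the relative
interior of $\Delta$. They are unique modulo $(1,\dots,1)$ wherever
$\vartheta$ is differentiable, which is almost everywhere.

For smooth laws, the statement about $v$ is Lemma \ref{L:uniform}. In
general, smooth each row as in Lemma \ref{L:smooth} and let $\eps\to0$
along a sequence. The rows converge to nonzero multiples of the original
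rows, so the normalized null vectors converge almost surely. The concave
functions $\vartheta^\eps$ converge uniformly to $\vartheta$, so their
gradients converge almost everywhere. The identity in law passes to the
limit.
\end{proof}

\section{Proof of the simplex formula}\label{S:formula}

\begin{proof}[Proof of Theorem \ref{T:det}]
Both sides of \eqref{simplex} are continuous under uniform convergence of
$\varphi$. We may therefore assume that the law $\lambda_1$ of the rows is
smooth. Let $\lambda_0$ be the standard complex Gaussian law, and put
$\lambda_t=(1-t)\lambda_0+t\lambda_1$. This law is smooth, and
$\varphi_t=\varphi_0+t\chi$, where $\chi=\varphi_1-\varphi_0$ is bounded
and invariant under translation by multiples of $(1,\dots,1)$.

Since $L$ is symmetric and affine in each argument, \eqref{replace} and
Theorem \ref{T:null} give
\[
\frac d{dt}L(\lambda_t,\dots,\lambda_t)=n\,\E\,\chi(x_t(Q)).
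\]
For fixed $q$, the function $t\mapsto\vartheta_t(q)$ is concave and
Lipschitz, and $\chi(x_t(q))$ is a supergradient at $t$. Hence
\[
\vartheta_1(q)-\vartheta_0(q)=\int_0^1\chi(x_t(q))\,dt.
\]
The two sides of \eqref{simplex} thus change by the same amount between
$t=0$ and $t=1$.

It remains to check the Gaussian case. Let $h_n=1+1/2+\dots+1/n$. Here
$\varphi_0(x)=\log\sum_je^{x_j}-\gamma$ and
$\vartheta_0(q)=-\sum_jq_j\log q_j-\gamma$, so that
$\E\vartheta_0(Q)=h_n-1-\gamma$. By Gram--Schmidt orthogonalization,
$|\det A|^2$ is a product of gamma variables of shapes $1,\dots,n$. Its mean
logarithm is $\sum_{k=1}^n(h_{k-1}-\gamma)=n(h_n-1-\gamma)$.
\end{proof}

Polarization extends the formula to rows with different laws. If
$\lambda_S$ is the average of the $\lambda_i$ with $i\in S$, then
\[
L(\lambda_1,\dots,\lambda_n)=\frac1{(n-1)!}
\sum_{S\ne\emptyset}(-1)^{n-|S|}|S|^n\,\E\,\vartheta_{\lambda_S}(Q).
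\]

As an example, let the entries of $A$ be independent, with the same
isotropic complex $\alpha$-stable law, $0<\alpha\le2$. Then $a\cdot v$ has
the law of $\|v\|_\alpha\,a_1$, and \eqref{simplex} becomes
\[
\E\log|\det A|=\frac{n(h_n-1)}\alpha+n\,\E\log|A_{11}|.
\]
By Theorem \ref{T:null}, the null vector $v$ of $n-1$ rows is such that
$(|v_j|^\alpha/\|v\|_\alpha^\alpha)_j$ is uniform on $\Delta$.

The following consequence of the simplex formula is needed in Section
\ref{S:comparison}.

\begin{Lemma}\label{L:mix}
Let $\lambda$ and $\lambda'$ be circular laws with
$\varphi_{\lambda'}\le\varphi_\lambda$. Let $\Psi(t)$ be the value of $L$
when $t$ rows have law $\lambda'$ and $n-t$ rows have law $\lambda$. Then
\[
\Psi(0)-\Psi(t)\le\frac{2t}n\bigl(\Psi(0)-\Psi(n)\bigr).
\]
\end{Lemma}

\begin{proof}
As an infimum of affine functions, $\vartheta(q)$ is concave in the law of
the row. Let $T$ be binomial with parameters $n$ and $t/n$. Theorem
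\ref{T:det}, applied to the mixture $(1-t/n)\lambda+(t/n)\lambda'$, gives
\[
\E\bigl[\Psi(0)-\Psi(T)\bigr]\le\frac tn\bigl(\Psi(0)-\Psi(n)\bigr).
\]
By \eqref{replace}, $\Psi$ is nonincreasing. The mean $t$ of $T$ is an
integer, so it is also a median, and the left side is at least
$\frac12(\Psi(0)-\Psi(t))$.
\end{proof}

\section{The effect of the phases in one row}\label{S:row}

We begin with a form of negative correlation that takes the off-diagonal
entries into account. The proof uses mixed characteristic polynomials, as
in Marcus, Spielman and Srivastava \cite{MSS15}.

Recall that a real polynomial is \emph{stable} if it has no zero at which
all variables have positive imaginary part. Differentiating, or setting a
variable to zero, turns a stable polynomial into one that is stable or
identically zero \cite[Lemma 2.4]{Wa11}. A stable polynomial in one
variable has only real roots.

\begin{Lemma}\label{L:stable}
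Let $A$ be an $m$ by $n$ matrix with independent bounded rows, where
$m\le n-2$ and $R=\E\det(AA^*)>0$. Let $P$ be the orthogonal projection
onto $\ker A$, and put
\[
K=\frac{\E[\det(AA^*)P]}R,\qquad
T_{jl}=\frac{\E[\det(AA^*)(P_{jj}P_{ll}-|P_{jl}|^2)]}R.
\]
Then $T_{jl}\le K_{jj}K_{ll}-|K_{jl}|^2$ for all $j$ and $l$.
\end{Lemma}

\begin{proof}
Both sides vanish if $j=l$, so let $j\ne l$. Denote the rows by $a_i$. For
an $n$ by $n$ matrix $Y$, the coefficient of $t_1\cdots t_m$ in
$\det(Y+\sum_it_ia_i^*a_i)$ is $\det(AA^*)$ times the determinant of the
compression of $Y$ to $\ker A$. To see this, use an orthonormal basis
adapted to $\ker A$. The coefficient is linear in each matrix $a_i^*a_i$.
By independence, its mean is obtained by replacing $a_i^*a_i$ with
$G_i=\E\,a_i^*a_i$.

Take $Y=sI+X$ with $X$ Hermitian. The polynomial
$\det(sI+X+\sum_it_iG_i)$ is stable, because the matrix has positive
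definite imaginary part whenever $s$ and the $t_i$ lie in the upper half
plane. Its coefficient of $t_1\cdots t_m$ therefore has only real roots as
a polynomial in $s$.

Let $X$ vanish outside the principal block indexed by $j$ and $l$, and
denote this block of a matrix by the subscript 2. The coefficient equals
\[
Rs^{n-m-2}\bigl(s^2+s\tr(K_2X_2)+T_{jl}\det X_2\bigr).
\]
Hence $4T_{jl}\det X_2\le(\tr K_2X_2)^2$. For $X_2=(K_2+\eps I)^{-1}$ the
trace lies in $[0,2]$, so $T_{jl}\le\det(K_2+\eps I)$. Now let $\eps\to0$.
\end{proof}

We return to the laws $\mu$ and $\nu$ of Theorem \ref{T:per}. A
\emph{$\mu$-row} is a vector $(e^{\ii\theta_l}\sqrt{w_l})_{l\le n}$ whose
weights $w_l$ are independent with law $\mu$, and a \emph{$\nu$-row} is
defined likewise. Consider a matrix $A$ with at most $n$ independent rows
of these kinds. Each row is declared either \emph{annealed} or
\emph{quenched}. Let $\E'$ denote the average over the phases of the
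annealed rows, with all weights and all other phases fixed. Define
\[
H(i,j,t)=\E\log\E'\det(AA^*),\qquad i+j+t\le n,
\]
where $A$ has $i$ quenched $\mu$-rows, $j$ annealed $\mu$-rows and $t$
annealed $\nu$-rows. These numbers are finite by Section
\ref{SS:circular}. With the matrices of Theorem \ref{T:per},
\[
H(0,n,0)=\E\log\per W,\qquad H(n,0,0)=\E\log|\det A|^2.
\]

\begin{Lemma}\label{L:key}
\begin{enumerate}
\item[(a)] Adding a row increases $H$ by at most
$\E\log(w_1+\dots+w_n)$, where the $w_l$ are independent with law $\mu$.
\item[(b)] If $i+j+t\le n-1$, then $0\le H(i,j+1,t)-H(i+1,j,t)\le C_0$.
\item[(c)] $H$ is concave in $j$ and concave in $t$.
\item[(d)] If $i+j+t\le n-2$, then
\begin{multline*}
H(i,j+1,t)-H(i+1,j,t)\\
\le4C_0\bigl[2H(i,j,t+1)-H(i,j,t)-H(i,j,t+2)\bigr].
\end{multline*}
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A$ be the matrix in the definition of $H(i,j,t)$, with at most $n-1$
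rows. Define $R$, $K$ and $T$ as in Lemma \ref{L:stable}, with $\E'$ in
place of $\E$. Then $0\le K\le I$ and $\tr K\ge1$. For positive vectors
$w$ and $w'$, put
\[
S(w)=\sum_lw_lK_{ll},\qquad
V(w,w')=\sum_{l\ne r}\frac{w_lw'_r|K_{lr}|^2}{S(w)S(w')}.
\]

A new row $a$ with weights $w$ multiplies $\det(AA^*)$ by $aPa^*$. It
therefore multiplies $R$ by $aKa^*$ if it is quenched, and by $S(w)$ if it
is annealed. Lemma \ref{L:loss}, applied to $X=aKa^*/S(w)$, gives
\begin{equation}\label{oneloss}
0\le H(i,j+1,t)-H(i+1,j,t)\le C_0\,\E V(w,w)\le C_0.
\end{equation}
This proves (b). Part (a) follows as well, since $S(w)\le\sum_lw_l$ and
$\nu$ is stochastically smaller than $\mu$.

Two new annealed rows with weights $u$ and $u'$ multiply $R$ by
$\sum_{l,r}u_lu'_rT_{lr}$. By Lemma \ref{L:stable}, this factor is at most
$S(u)S(u')(1-V(u,u'))$. If both are $\nu$-rows, taking mean logarithms
gives
\begin{equation}\label{curvature}
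2H(i,j,t+1)-H(i,j,t)-H(i,j,t+2)\ge\E V(u,u')\ge0.
\end{equation}
The same argument applies to two $\mu$-rows, and (c) follows.

For (d), realize the weights of the $\mu$-row as $w_l=\max(u_l,u'_l)$.
Condition on $w$ and $K$, and let $l\ne r$. The events $u_l=w_l$ and
$u'_r=w_r$ are independent, and by symmetry each has probability at least
$1/2$. Since $S(u)$ and $S(u')$ never exceed $S(w)$, on the intersection of
these events we have
\[
\frac{u_lu'_r}{S(u)S(u')}\ge\frac{w_lw_r}{S(w)^2}.
\]
Hence $\E V(w,w)\le4\,\E V(u,u')$. Now combine \eqref{oneloss} and
\eqref{curvature}.
\end{proof}

\section{Comparison of the permanent with the determinant}
\label{S:comparison}

\begin{proof}[Proof of Theorem \ref{T:per}]
Put $\Phi=H(n,0,0)$. By Lemma \ref{L:key}(b), $H(0,n,0)-\Phi$ lies between
$0$ and $C_0n$. It remains to prove the bound $CD\sqrt n$.

Multiplying all weights by a constant changes neither this difference
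nor $D$. So assume that $\E\log(w_1+\dots+w_n)=0$. Then $H$ is
nonincreasing in each argument, $\Phi\le0$, and $D\ge1$.

A squared determinant is the product of the squared distances from each row
to the span of the preceding rows. Each such distance is at least the
distance to the span of all the other rows. For $\mu$-rows this gives
\begin{equation}\label{upper}
H(m,0,t)\le H(m,0,0)\le\Phi+(n-m)D.
\end{equation}
Let $\Psi$ be as in Lemma \ref{L:mix}, where $\lambda$ and $\lambda'$ are
the laws of a $\mu$-row and a $\nu$-row. The same observation for
$\nu$-rows gives $\Psi(n)\ge-nD$. Complete a matrix to a square one by
adding $\mu$-rows, and then quench all rows. By Lemma \ref{L:key}(a) and
Jensen's inequality, neither step increases the mean logarithm. So Lemma
\ref{L:mix} gives
\begin{equation}\label{lower}
H(i,j,t)\ge\Psi(t)\ge\Phi-2tD.
\end{equation}

Let $k=\lceil\sqrt{32C_0n}\,\rceil$. If $n\le2k$, the bound $C_0n$ is
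enough. Otherwise put
\[
m=n-2k,\qquad G=H(0,m,0)-\Phi.
\]
Since $H(0,n,0)-\Phi\le G$, it suffices to bound $G$. Concavity in $j$ and
\eqref{lower} give
\[
H(0,m-1,0)\le2H(0,m,0)-H(0,m+1,0)\le\Phi+2G.
\]

Fix $i$ with $0\le i\le m-1$, and write $\eta(t)=H(i,m-1-i,t)$ for
$0\le t\le2k$. This sequence is nonincreasing and concave, and its values
lie between $\Phi-4kD$ and $\Phi+2G$. Therefore
\begin{align*}
\sum_{t=0}^{k-1}\bigl[2\eta(t+1)-\eta(t)-\eta(t+2)\bigr]
&\le\eta(k)-\eta(k+1)\\
&\le\frac{\eta(k)-\eta(2k)}k\le\frac{2G+4kD}k.
\end{align*}
Apply Lemma \ref{L:key}(d) with $j=m-1-i$, sum over $i$, and average over
$t$. The left side telescopes in $i$, and we obtain
\begin{equation}\label{average}
\frac1k\sum_{t=0}^{k-1}\bigl[H(0,m,t)-H(m,0,t)\bigr]
\le\frac{4C_0n}{k^2}(2G+4kD)\le\frac G4+\frac{kD}2.
\end{equation}

On the other hand, for $t\le k$, monotonicity, concavity and \eqref{lower}
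give
\[
H(0,m,t)\ge\tfrac12\bigl(H(0,m,0)+H(0,m,2k)\bigr)\ge\Phi+\frac G2-2kD.
\]
By \eqref{upper}, every bracket in \eqref{average} is thus at least
$G/2-4kD$. It follows that $G\le18kD$.
\end{proof}

To estimate $D$ in the assignment problem we use the lack of memory of the
exponential distribution.

\begin{Lemma}\label{L:memory}
Let $\mu$ be the law of $e^{-\beta nc}$, where $c$ is exponential of
mean $1$. If $x$ minimizes $\varphi(x)-q\cdot x$, then
\[
x_j-\varphi(x)\le\beta nq_j\quad\text{for every }j.
\]
Consequently $\delta(\mu)\ge-\log n-\beta h_n$.
\end{Lemma}

\begin{proof}
Let $Y=x_j-\log|\sum_{l\ne j}a_le^{x_l/2}|^2$, which is independent of
$c_j$. By \eqref{jensen},
\[
x_j-\varphi(x)=\E\min(\beta nc_j,Y),\qquad
\partial_j\varphi(x)=\Pr(\beta nc_j<Y).
\]
For a fixed real $y$ we have
$\E\min(\beta nc_j,y)\le\beta n\Pr(\beta nc_j<y)$, with equality if
$y\ge0$. At a minimizer $\partial_j\varphi(x)=q_j$, and the first claim
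follows. The second follows from \eqref{delta} and $\E\max_jQ_j=h_n/n$.
\end{proof}

\begin{proof}[Proof of \eqref{main}]
For $\mu$ as in Lemma \ref{L:memory} we have $\per W=Z_n(\beta)$, and
$\E\log|\det A|^2=\Phi_n(\beta)$ by Theorem \ref{T:det}. The law $\nu$ is
that of $e^{-2\beta nc}$, and all weights are at most 1. Lemma
\ref{L:memory} therefore gives
\[
D\le1+2\log n+2\beta h_n,
\]
and Theorem \ref{T:per} applies.
\end{proof}

\section{Asymptotic results}\label{S:asymptotics}

\subsection{Zero temperature}

The following computation completes the proof of Theorem \ref{T:main}.

\begin{proof}[Proof of \eqref{zero}]
Substitute $x=-\beta nb$. By \eqref{Mbounds}, $\vartheta(q)$ differs by at
most $2\log n$ from $-\beta n\,g(q)$, where
\[
g(q)=\sup_{b\in\R^n}\Bigl\{\E\min_j(c_j+b_j)-q\cdot b\Bigr\}.
\]
So the limit in \eqref{zero} is $n\,\E g(Q)$, in agreement with \cite{X26}.

By symmetry we may assume that $q_1>\dots>q_n>q_{n+1}=0$. Put
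$s_j=\sum_l\min(q_l,q_j)$. Then $s_1=1$, $s_{n+1}=0$ and
$s_j-s_{j+1}=j(q_j-q_{j+1})$. Define $b_1=0$ and
$b_{j+1}=b_j+j^{-1}\log(s_j/s_{j+1})$ for $j<n$. The function
\[
U(y)=\Pr\Bigl(\min_j(c_j+b_j)>y\Bigr)=\exp\Bigl(-\sum_j(y-b_j)_+\Bigr)
\]
satisfies $U(b_j)=s_j$. If $J$ is the index at which the minimum is
attained, then
\[
\Pr(J=j)=\int_{b_j}^\infty U(y)\,dy=\sum_{l\ge j}\frac{s_l-s_{l+1}}l=q_j.
\]
Thus $b$ is a critical point of the concave function in the definition of
$g(q)$. Writing $N(s)$ for the number of indices with $s_j>s$, we get
\[
g(q)=\E c_J=\int_0^\infty\sum_j(y-b_j)_+\,U(y)\,dy
=\int_0^1\frac{-\log s}{N(s)}\,ds.
\]

The map $q\mapsto(j(q_j-q_{j+1}))_j$ is a linear bijection from the ordered
part of $\Delta$ onto $\Delta$. So when $q$ is the decreasing rearrangement
of $Q$, the numbers $s_2,\dots,s_n$ are the order statistics of $n-1$
independent uniform variables. Hence $N(s)-1$ is binomial with parameters
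$n-1$ and $1-s$, and $\E[n/N(s)]=1+s+\dots+s^{n-1}$. Therefore
\[
n\,\E g(Q)=\sum_{k=1}^n\int_0^1(-\log s)s^{k-1}\,ds
=\sum_{k=1}^n\frac1{k^2}.\qedhere
\]
\end{proof}

\subsection{Large matrices}

\begin{proof}[Proof of Theorem \ref{T:rate}]
Constants in this proof may depend on $\beta$. Write $\varphi_N$,
$\vartheta_N$ and $Q^{(N)}$ for the objects in \eqref{Phi} with $N$ in place
of $n$, and let $f_N=\Phi_N(\beta)/N=\E\vartheta_N(Q^{(N)})$. By
\eqref{main} and Shkrob's theorem, $f_N\to f(\beta)$. It is enough to prove
\begin{equation}\label{doubling}
f_{2n}-f_n=O(n^{-1/2}\log^2n),
\end{equation}
since we can then sum over $n,2n,4n,\dots$ and use \eqref{main} again.

Let $B=C_1\log^2n$ with $C_1$ large. For $N\in\{n,2n\}$, let
$\vartheta^B_N(q)$ be the minimum of $\varphi_N(x)-q\cdot x$ over
$x\in[-B,B]^N$.

Step 1: $\E\vartheta_N^B(Q^{(N)})=f_N+O(1/n)$. By \eqref{Mbounds} we have
\[
-\beta N\le\vartheta_N\le\vartheta^B_N\le2\log N.
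\]
Moreover $\max_jQ^{(N)}_j>6N^{-1}\log N$ has probability at most $N^{-2}$.
So it suffices to consider an interior point $q$ with
$\max_jq_j\le6N^{-1}\log N$.

Take a minimizer $x$ for $\vartheta_N(q)$ with $\varphi_N(x)=0$. By Lemma
\ref{L:memory}, every $x_j$ is at most $\tau=6\beta\log N$. Put
\[
\Gamma=\tau-\max_j(x_j-\beta Nc_j)\ge0.
\]
By \eqref{Mbounds}, $\E\Gamma\le\tau'$, where $\tau'=\tau+2\log N$. The
function
\[
-\log\Pr(\Gamma>s)=\frac1{\beta N}\sum_j(x_j-\tau+s)_+
\]
is convex and vanishes at $s=0$. By Markov's inequality it is at least
$\log2$ at $s=2\tau'$. Hence $\Pr(\Gamma>s)\le2^{-s/(2\tau')}$ for
$s\ge2\tau'$.

Let $x'_j=\max(x_j,-B)$. Then $x'\in[-B,B]^N$ and $q\cdot x'\ge q\cdot x$.
By \eqref{Mperturb},
\begin{align*}
\varphi_N(x')-\varphi_N(x)
&\le2\,\E\log\bigl(1+Ne^{(\Gamma-B)/2}\bigr)\\
&\le2Ne^{-B/4}+\E\bigl[2\log(2N)+\Gamma;\ \Gamma>B/2\bigr].
\end{align*}
This is $O(1/n)$ if $C_1$ is large enough.

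Step 2: If $\hat q=(q_1/2,q_1/2,\dots,q_n/2,q_n/2)$, then
\[
\vartheta^B_{2n}(\hat q)=\vartheta_n^B(q)+O(n^{-1}\log^5n).
\]
By convexity and symmetry, the minimum on the left is attained at a point
$\hat x=(x_1,x_1,\dots,x_n,x_n)$. Since $\hat q\cdot\hat x=q\cdot x$, we
need only compare $\varphi_{2n}(\hat x)$ with $\varphi_n(x)$ for
$x\in[-B,B]^n$.

Let $\xi'_j<\xi''_j$ be the two scaled costs $2nc_{2j-1}$ and $2nc_{2j}$ in
increasing order. Then $\xi'_j$ has the law of $nc_j$. Put
$b'_j=e^{(x_j-\beta\xi'_j)/2}$ and $b''_j=e^{(x_j-\beta\xi''_j)/2}$. The
monotonicity of $M$ and \eqref{Mperturb} give
\[
0\le\varphi_{2n}(\hat x)-\varphi_n(x)
\le2\,\E\log\bigl(1+\|b''\|_1/\|b'\|_\infty\bigr).
\]
The ratio of norms never exceeds $n$. Let $s=(2B+4\log n)/\beta+\log n$.
Outside an event of probability at most $e^{-s}+s^2/n$, we have
$\min_j\xi'_j\le s$ and $\min_j\xi''_j\ge2s$. The ratio is then at most
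$ne^{B-\beta s/2}\le1/n$. This proves the claim.

Step 3: The function $\vartheta^B_{2n}$ is symmetric and $B$-Lipschitz for
the $\ell^1$ norm. The $\ell^1$ distance between the decreasing
rearrangements of $Q^{(2n)}$ and $\hat Q^{(n)}$ is the Wasserstein distance
$W_1$ between the empirical laws of the coordinates of $2nQ^{(2n)}$ and of
$nQ^{(n)}$.

We can realize $NQ^{(N)}$ as a sample of $N$ independent exponential
variables divided by its average. The mean $W_1$ distance from the
empirical law of the sample to the exponential law is at most
$N^{-1/2}\int_0^\infty e^{-y/2}\,dy$, and the division adds at most
$N^{-1/2}$. Hence
\[
\E\vartheta^B_{2n}(Q^{(2n)})-\E\vartheta^B_{2n}(\hat Q^{(n)})
=O(Bn^{-1/2}).
\]
Together with Steps 1 and 2, this proves \eqref{doubling}.
\end{proof}

\end{document}
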